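\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\Met}{\mathrm{Met}_\nu}
\newcommand{\Per}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dist}{\mathrm{dist}}

\title[Arnold's inequalities for perturbed geodesics]{Arnold's Inequalities for Periodic Perturbed Geodesics on semi-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle moving in a time periodic potential on a closed Riemannian manifold has at least as many periodic trajectories as the homology of the manifold predicts. We extend this to metrics of arbitrary signature on arbitrary closed manifolds, where the action is strongly indefinite and the trajectories obey no a priori bound. For every potential, and almost every metric in a fixed open and dense set, the number of contractible $1$-periodic trajectories exceeds the cup-length. If they are nondegenerate, it is at least the sum of the Betti numbers. A generic system has infinitely many periodic trajectories. In Lorentzian signature, time reversal gives trajectories with bounded action and spectral index. No completeness, causality, symmetry or splitting is assumed.
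\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge2$. We write $\Met$ for the space of smooth semi-Riemannian metrics of index $\nu$ on $M$, with the $C^\infty$ topology. A \emph{potential} is a smooth function $V$ on $\T\times M$, where $\T=\R/\Z$, and $\|V\|=\max|V|$. A \emph{perturbed geodesic}, or \emph{p-geodesic}, of the system $(g,V)$ is a solution of
\begin{equation}\label{eq}
\nabla_t\gamma'+\nabla V(t,\gamma)=0,
\end{equation}
the connection and the gradient being those of $g$. The $1$-periodic p-geodesics are the critical points of the action
\[
\mathcal A(\gamma)=\int_0^1\Big(\tfrac12 g(\gamma',\gamma')-V(t,\gamma)\Big)\,dt .
\]
Let $\Per(g,V)$ be the set of the contractible ones. An element of $\Per(g,V)$ is \emph{nondegenerate} if the linearization of \eqref{eq} along it has no nonzero $1$-periodic solution. Homology is taken with $\Z_2$ coefficients. We denote by $b_k$ the Betti numbers of $M$, by $b$ their sum, and by $\cl(M)$ the largest number of cohomology classes of positive degree with nonzero product.

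Arnold's conjecture, in this setting, says that $\Per(g,V)$ has at least $\cl(M)+1$ elements, and at least $b$ if all of them are nondegenerate. Conley's conjecture says that there are infinitely many contractible p-geodesics of integer period.

Let us recall what is known. For a Riemannian metric the action is bounded below and satisfies the Palais--Smale condition, and Arnold's inequalities follow from Morse theory on the loop space \cite{Be,W}. They extend to Hamiltonians that behave like a positive quadratic form at infinity \cite{Go,Ci,AS}. Conley's conjecture is also known in the positive case \cite{Lo,Ma,He}. For a flat torus of any signature, the inequalities belong to the theory of Conley and Zehnder \cite{CZ,Jo}. There the velocity of a contractible periodic solution is bounded by the force.

For a general indefinite metric there are two difficulties. The first is that every critical point has infinite Morse index. Musso, Pejsachowicz and Portaluri \cite{MPP} replaced this index by a spectral flow and identified it with an algebraic count of conjugate points. Periodic versions and iteration formulas appear in \cite{BP,JP,HPY}.

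The second difficulty is compactness. The flow of \eqref{eq} may be incomplete, and a bound on the action does not bound the velocity, as the iterates of a closed null geodesic show. For this reason global Morse theory has been developed under structural hypotheses, such as a timelike Killing field \cite{BMP} or a splitting with conditions at infinity \cite{BFM,AM}. Classical existence theorems can really fail: there are closed Lorentzian manifolds without closed geodesics \cite{ABZ}, and complete examples in higher signature \cite{AC}. We know of no earlier result that gives even one solution in $\Per(g,V)$ for a large time dependent potential on a general closed manifold with an indefinite metric.

We show that no structural hypothesis is needed, provided a negligible set of metrics is discarded. An \emph{increasing family} is a segment $g_s=g+s\bar g$ contained in $\Met$, where $\bar g$ is a Riemannian metric and $s$ ranges over a compact interval $I$.

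\begin{teo}\label{main}
There is an open and dense set $\G\subset\Met$ with the following property. Let $V$ be any potential and $g_s$ any increasing family. For almost every $s$ such that $g_s\in\G$, the set $\Per(g_s,V)$ has at least $\cl(M)+1$ elements. It has at least $b$ elements if all of them are nondegenerate.
\end{teo}

\begin{teo}\label{generic}
The systems $(g,V)$ for which $\Per(g,V)$ contains at least $b$ nondegenerate elements form an open and dense subset of $\Met\times C^\infty(\T\times M)$. The systems in a residual subset have infinitely many contractible p-geodesics of integer period.
\end{teo}

In Lorentzian signature one can do without the set $\G$, and one can locate the solutions by their action and by their spectral index $\mu$, defined in Section \ref{sec:index}.

\begin{teo}\label{lorentz}
Let $g_s$ be any increasing family of time orientable Lorentzian metrics and $V$ any potential. For almost every $s$, the set $\Per(g_s,V)$ is not empty. If all its elements are nondegenerate, then at least $b$ of them satisfy
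\[
-1\le\mu(\gamma)\le n,\qquad |\mathcal A(\gamma)|\le 2(b+2)(\|V\|+1).
\]
\end{teo}

The number $b$ is attained on flat tori, with a small perfect Morse function as potential. We do not know whether the exceptional metrics really occur. Constant solutions are counted, so for $V=0$ the theorems say nothing about closed geodesics.

The proof of Theorem \ref{main} rests on an alternative. Suppose that no metric near $g$ has a contractible non-null closed geodesic. Then the negative and the positive disc bundles of the energy along the constant loops can be stretched to arbitrarily low and high levels, at the price of a small change of the metric. The resulting linking survives the addition of any bounded term. Struwe's monotonicity argument \cite{St}, applied to the parameter $s$, supplies the missing compactness. If instead such a closed geodesic exists, then after a perturbation of the metric its high iterates are shadowed by $1$-periodic p-geodesics, whatever the potential is. Theorem \ref{lorentz} uses a different idea. When a cycle of constant loops bounds, the bounding chain and its time reversal form a new cycle. This cycle is essential because future and past timelike loops are disjoint.

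Section \ref{sec:index} defines the index and reduces the problem to finite dimensions. Section \ref{sec:minimax} contains the minimax argument. The two sides of the alternative are treated in Sections \ref{sec:none} and \ref{sec:fast}. Theorems \ref{main} and \ref{generic} are proved in Section \ref{sec:proof}, and Theorem \ref{lorentz} in Section \ref{sec:lorentz}.

\section{The spectral index and broken p-geodesics}\label{sec:index}

The Hessian of the action at a $1$-periodic p-geodesic $\gamma$ is the form
\[
h_\gamma(\xi)=\int_0^1 \Big(g(\nabla_t\xi,\nabla_t\xi)-g\big(\mathrm{Rm}(\xi,\gamma')\gamma'+\nabla_\xi\nabla V,\xi\big)\Big)\,dt
\]
on periodic $H^1$ vector fields along $\gamma$, where $\mathrm{Rm}$ is the curvature tensor. Choose an orthogonal splitting $TM=T^+\oplus T^-$ into a positive and a negative subbundle, and a metric connection $\nabla^0$ preserving it. The form
\[
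d_\gamma(\xi)=\int_0^1\big(g(\nabla^0_t\xi,\nabla^0_t\xi)+g(\xi,\xi)\big)\,dt
\]
is nondegenerate. Each term of $h_\gamma-d_\gamma$ contains at most one derivative of $\xi$. Hence the forms $(1-\lambda)d_\gamma+\lambda h_\gamma$, $0\le\lambda\le1$, are Fredholm.

\begin{definition}
The \emph{spectral index} $\mu(\gamma)$ of a nondegenerate $\gamma$ is minus the spectral flow of this path.
\end{definition}

For the spectral flow of quadratic forms, its homotopy invariance and its computation by crossing forms, see \cite[Section 2]{MPP}. When $\nu=0$, $\mu$ is the Morse index.

From now on fix a potential $V$ and an increasing family $g_s=g+s\bar g$, $s\in I=[s_0,s_1]$. Norms and distances refer to $\bar g$, and $Q(\gamma)=\frac12\int_0^1|\gamma'|^2dt$.

\begin{lemma}\label{speed}
For each $R$, the $1$-periodic p-geodesics of $(g_s,V)$ with $s\in I$ and $Q\le R$ have uniformly bounded speed.
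\end{lemma}

\begin{proof}
By \eqref{eq}, the derivative of $\log(1+|\gamma'|)$ is bounded by $C(1+|\gamma'|)$, whose integral is bounded. Moreover $\min|\gamma'|\le\sqrt{2R}$.
\end{proof}

We now use the classical method of broken geodesics. If the interval $[i/N,(i+1)/N]$ is rescaled to unit length, \eqref{eq} becomes the geodesic equation up to a term $O(N^{-2})$. By the inverse function theorem there is $r>0$ such that, for large $N$, two points at distance less than $r$ are joined over this interval by a unique short p-geodesic of $(g_s,\lambda V)$. It depends smoothly on the two points, on $s\in I$ and on $\lambda\in[0,1]$.

For a cyclic sequence $x=(x_i)_{i\in\Z/N}$ of points of $M$ put
\[
q(x)=\frac N2\sum_i\dist(x_i,x_{i+1})^2,\qquad \ev(x)=x_0 .
\]
Given $R>0$, we always take $N$ large with respect to $R$. Then $q(x)\le R+2$ forces all steps of $x$ to be short. Let $X$ be the open manifold of the contractible sequences with $q<R+1$. It contains $M$ as the set of constant sequences.

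For $x\in X$ let $\gamma^s_x$ be the broken p-geodesic of $(g_s,V)$ with $\gamma_x^s(i/N)=x_i$, and let $S_s(x)$ be its action. The same function for the potential $0$ is
\[
E_s(x)=\frac N2\sum_i g_s(v_i,v_i),\qquad v_i=(\exp^{g_s}_{x_i})^{-1}(x_{i+1}).
\]
Both are smooth on a neighbourhood of the compact set $I\times\overline X$. The first variation formula shows that $x$ is critical for $S_s$ exactly when $\gamma_x^s\in\Per(g_s,V)$. Applied to the parameters $s$ and $\lambda$, it also gives
\begin{equation}\label{basic}
\partial_sS_s(x)=Q(\gamma^s_x)\ge q(x),\qquad \partial_sE_s\ge q,\qquad |S_s-E_s|\le\|V\| .
\end{equation}
In particular $\{\partial_sS_s\le R\}$ is a compact subset of $X$.

\begin{lemma}\label{index}
Let $N$ be large and let $x$ be a critical point of $S_s$ with $\partial_sS_s(x)\le R$. If $\gamma=\gamma_x^s$ is nondegenerate, then $x$ is nondegenerate with Morse index $\nu N+\mu(\gamma)$.
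\end{lemma}

\begin{proof}
Let $H_0$ be the space of fields that vanish at all the times $i/N$. On $H_0$ we have $\|\xi\|_{L^2}\le CN^{-1}\|\nabla_t^0\xi\|_{L^2}$. By Lemma \ref{speed}, all the forms $(1-\lambda)d_\gamma+\lambda h_\gamma$ are therefore nondegenerate on $H_0$. So the spectral flow is that of their restrictions to the orthogonal complements of $H_0$, which have dimension $nN$.

For $\lambda=0$ the complement splits according to $T^+\oplus T^-$, and the restriction has index $\nu N$. For $\lambda=1$ it consists of the broken Jacobi fields, and the restriction is the Hessian of $S_s$ at $x$.
\end{proof}

\section{Minimax levels of an increasing family}\label{sec:minimax}

The functions $S_s$ are not proper, and we have no control of them near the boundary of $X$. Struwe's idea \cite{St} is that a bound on the derivative of a minimax level confines the problem to a compact set. We need it in a form that counts critical points. Let $K(s,c)$ be the set of critical points of $S_s$ with $S_s=c$ and $\partial_sS_s\le R$.

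\begin{lemma}\label{deform}
Let $s<s_1$, $f=S_s$, $0<R'<R$, and let $U$ be an open set containing $K(s,c)$. There is a flow on $X$, not increasing $f$, whose time one map sends $\{S_{s+\eta}<c+R'\eta\}$ into $\{f<c\}\cup U$ for all small $\eta>0$.
\end{lemma}

\begin{proof}
For small $\eta$, uniform continuity gives $S_{s+\eta}\ge f+R'\eta$ on $\{\partial_sS_s>R\}$. Also $S_{s+\eta}\ge f$ everywhere. Hence
\[
\{S_{s+\eta}<c+R'\eta\}\subset\{f<c\}\cup Y_\eta,\qquad Y_\eta=\{\partial_sS_s\le R,\ f\le c+R\eta\}.
\]
Take the flow of $-\chi\nabla f$, where $\chi\ge0$ has compact support and is positive on $\{\partial_sS_s\le R\}$. The preimage of $\{f<c\}\cup U$ under its time one map is open, and it contains $\{f<c\}$ and $Y_0$. The compact sets $Y_\eta$ decrease to $Y_0$, so it contains $Y_\eta$ for small $\eta$.
\end{proof}

\begin{proposition}\label{count}
Let $J\subset I$ be a compact interval and $B<A$. Let $\mathfrak A,\mathfrak B$ be pairs of subsets of $X$ such that, for all $s\in J$,
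\begin{equation}\label{pairs}
\mathfrak A\subset\big(\{S_s<A\},\{S_s<B\}\big),\qquad
\big(\{S_s<A+1\},\{S_s<B+1\}\big)\subset\mathfrak B .
\end{equation}
Suppose that $H_d(\mathfrak A)\to H_d(\mathfrak B)$ has rank at least $m\ge1$. Then, for all $s\in J$ outside a set of measure at most $m(A-B)/R$, the set $\bigcup_{B\le c\le A}K(s,c)$ is not empty. If its points are nondegenerate, at least $m$ of them have index $d$.
\end{proposition}

\begin{proof}
For $\{S_s<B\}\subset Y\subset\{S_s<A+1\}$ let $\rk_s(Y)$ be the rank of $H_d(Y,\{S_s<B\})\to H_d(\mathfrak B)$. For $1\le j\le m$ put
\[
c_j(s)=\inf\big\{c\in[B,A+1]:\ \rk_s(\{S_s<c\})\ge j\big\}.
\]
By \eqref{pairs}, $B+1\le c_j\le A$. The sublevel sets shrink as $s$ grows, so $c_j$ is nondecreasing. Hence, outside a set of measure at most $m(A-B)/R$, the point $s$ is interior to $J$ and all the derivatives $c_j'(s)$ exist and are less than $R$. Fix such an $s$, put $f=S_s$, and choose $R'<R$ larger than these derivatives.

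Let $c=c_{i+1}(s)=\dots=c_j(s)$. Singular chains have compact support, so $\rk_s(\{f<c\})\le i$. On the other hand $c_j(s+\eta)<c+R'\eta$ for small $\eta>0$. The flow of Lemma \ref{deform} preserves $\{f<A+1\}$ and $\{f<B\}$. Therefore
\[
\rk_s(\{f<c\}\cup U)\ge j
\]
for every open $U$ with $K(s,c)\subset U\subset\{f<A+1\}$. By excision and the exact sequence of a triple,
\[
\dim H_d(U,U\cap\{f<c\})\ge j-i .
\]
Thus $K(s,c)\neq\emptyset$. If its points are nondegenerate, take for $U$ a disjoint union of balls in Morse charts. Then at least $j-i$ of them have index $d$. Now sum over the distinct values $c$.
\end{proof}

\section{Metrics without closed geodesics}\label{sec:none}

A closed geodesic $\sigma$ is \emph{non-null} if $g(\sigma',\sigma')\ne0$.

\begin{proposition}\label{none}
Suppose that no $g_s$, $s\in I$, has a contractible non-null closed geodesic. Then for almost every $s$ the set $\Per(g_s,V)$ has at least $\cl(M)+1$ elements. If all its elements are nondegenerate, at least $b_k$ of them have spectral index $k-\nu$, for every $k$.
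\end{proposition}

\begin{proof}
Fix a small $\delta>0$. Put $J=[s_0+\delta,s_1-\delta]$ and $L=2\|V\|+2$, and take any $R>L/\delta$.

\emph{Step 1: two disc bundles.} The Hessian of $E_s$ at a constant sequence is $N\sum g_s(\xi_{i+1}-\xi_i,\xi_{i+1}-\xi_i)$. So $M$ is a nondegenerate critical manifold at level $0$, of index $\nu(N-1)$. Using a tubular neighbourhood, embed in $X$ a small closed disc bundle $\D^-_0$ in the negative bundle of $E_{s_1}$, and a small closed disc bundle $\D_0^+$ in the positive bundle of $E_{s_0}$. For some $\kappa>0$,
\[
E_{s_1}\le-\kappa\,\dist(\cdot,M)^2\ \text{ on }\D_0^-,\qquad
E_{s_0}\ge\kappa\,\dist(\cdot,M)^2\ \text{ on }\D_0^+ .
\]
In particular $E_{s_1}\le-\ve$ on $\partial\D_0^-$ for some $\ve\in(0,L)$.

\emph{Step 2: stretching.} Let $\chi\ge0$ have compact support in $X$ and equal $1$ on $\{q\le R\}$. Put $s(u)=s_1-\delta u$ for $0\le u\le1$, and consider the isotopy generated by $-\lambda\chi\nabla E_{s(u)}$. It fixes $M$. Along its trajectories, by \eqref{basic},
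\[
\frac{d}{du}E_{s(u)}\le-\delta q-\lambda\chi|\nabla E_{s(u)}|^2\le 0 .
\]
By hypothesis, $0$ is the only critical value of each $E_s$. So the gradient does not vanish on the compact set of the $(u,x)$ with $q(x)\le R$ and $-L\le E_{s(u)}(x)\le-\ve$. Where $q>R$ we have $\delta q>L$. Thus for large $\lambda$ the derivative is at most $-L$ whenever $-L\le E_{s(u)}\le-\ve$.

Let $\D^-$ be the image of $\D_0^-$ at time $1$. Define $\D^+$ in the same way, using $s(u)=s_0+\delta u$ and the positive gradient. For all $s\in J$ we get
\begin{align*}
E_s&<0\ \text{ on }\D^-\setminus M,& E_s&\le-L\ \text{ on }\partial\D^-,\\
E_s&>0\ \text{ on }\D^+\setminus M,& E_s&\ge L\ \text{ on }\partial\D^+ .
\end{align*}
Hence $\D^-\cap\D^+=M$. The quadratic bounds of Step 1 persist with a smaller $\kappa$. So the Hessian of $E_s$ is negative definite on $T\D^-/TM$ and positive definite on $T\D^+/TM$. These bundles have complementary ranks in the normal bundle of $M$, and the intersection is transverse.

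\emph{Step 3: the nondegenerate case.} Put
\[
\mathfrak A=(\D^-,\partial\D^-),\quad \mathfrak B=(X\setminus\partial\D^+,X\setminus\D^+),\quad A=-B=\|V\|+1 .
\]
Then \eqref{pairs} follows from Step 2 and \eqref{basic}. The interior of $\D^+$ is a closed submanifold of $X\setminus\partial\D^+$. Let $\tau\in H^{\nu(N-1)}(\mathfrak B)$ be its Thom class, and define
\[
\Theta\colon H_{k+\nu(N-1)}(\mathfrak B)\to H_k(M),\qquad \Theta(\zeta)=\ev_*(\tau\cap\zeta).
\]
By transversality, $\tau$ restricts to the Thom class of the disc bundle $\D^-$. So the composition of $H_*(\mathfrak A)\to H_*(\mathfrak B)$ with $\Theta$ is an isomorphism.

Apply Proposition \ref{count} with $d=k+\nu(N-1)$ and $m=b_k$, and then Lemma \ref{index}. The second assertion follows for all $s\in J$ outside a set of measure at most $b(A-B)/R$.

\emph{Step 4: the cup-length.} For $0\ne\alpha\in H_*(M)$ let $c(\alpha,s)$ be the infimum of the $c\in[B,A+1]$ such that $\alpha$ comes, through $\Theta$, from $H_*(\{S_s<c\},\{S_s<B\})$. It is nondecreasing in $s$, with values in $[B+1,A]$.

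Let $l=\cl(M)$. Choose classes $\omega_1,\dots,\omega_l$ of positive degree such that $\alpha_0=[M]$ and all $\alpha_i=\omega_i\cap\alpha_{i-1}$ are nonzero. Outside a set of measure at most $(l+1)(A-B)/R$, each $c(\alpha_i,\cdot)$ has derivative less than $R$ at $s$. Fix such an $s$. We may assume that $\Per(g_s,V)$ is finite.

Let $c=c(\alpha_i,s)$, and let $U$ be a disjoint union of small balls centred at the points of $K(s,c)$. By Lemma \ref{deform}, $\alpha_i$ comes from a relative cycle $z_1+z_2$, with $z_1$ supported in $\{S_s<c\}$ and $z_2$ in $U$. As $z_1$ has compact support, $K(s,c)$ cannot be empty. For $i<l$, represent $\ev^*\omega_{i+1}$ by a cocycle that vanishes on $U$. Its cap product with $z_1+z_2$ is supported in $\{S_s<c\}$, and so $c(\alpha_{i+1},s)<c$. We have found $l+1$ distinct critical values.

The numbers $A$ and $B$ do not depend on $R$. Let $R\to\infty$ and then $\delta\to0$.
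\end{proof}

\section{Fast p-geodesics near a closed geodesic}\label{sec:fast}

Let $\sigma\colon\T\to M$ be a non-null closed geodesic of $g$, not necessarily prime, and let $e=g(\sigma',\sigma')$. Denote by $P$ the monodromy of the Jacobi equation on fields orthogonal to $\sigma'$. Let $\Sigma$ be the set of eigenvalues of $P$ of modulus one.

For $|z|=1$ let $h_z$ be the Hermitian extension of the index form of $\sigma$ to the complex normal $H^1$ fields with $\eta(t+1)=z\eta(t)$. These forms are Fredholm and depend continuously on $z$. The form $h_z$ is degenerate exactly when $z\in\Sigma$. We identify each form with the self-adjoint operator that represents it.

\begin{definition}
The geodesic $\sigma$ is \emph{tame} if $1\notin\Sigma$ and $\|h_z^{-1}\|=O(|z-z_0|^{-1})$ as $z\to z_0$, for every $z_0\in\Sigma$.
\end{definition}

\begin{lemma}\label{tame}
If $g$ has a contractible non-null closed geodesic, then every neighbourhood of $g$ contains a nonempty open set of metrics with a contractible tame closed geodesic.
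\end{lemma}

\begin{proof}
We use a local perturbation of the kind familiar from bumpy metric theorems \cite{BJP}. The image of $\sigma$ has finitely many crossings, so near some point it is a single embedded arc. Let $\psi\ge0$ be the squared distance from this arc times a bump function.

The curve $\sigma$ is a geodesic of every metric $e^{2\lambda\psi}g$. The corresponding forms are $h_z+\lambda e\,w$, where $w(\eta)=\int_0^1\mathrm{Hess}\,\psi(\eta,\bar\eta)\,dt\ge0$. A Jacobi field that vanishes on an arc is zero, so $w$ is positive definite on $\ker h_z$. Taking $z=1$ and a small $\lambda\ne0$, we may assume $1\notin\Sigma$.

Now $\sigma$ continues to all nearby metrics, and $P$ varies continuously. In a small neighbourhood of $g$, consider the metrics for which the number of distinct eigenvalues of $P$ is largest. They form a nonempty open set. We claim that the continuation of $\sigma$ is tame for each of them.

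Take such a metric, construct $\psi$ for it, and let $z_0\in\Sigma$. The eigenvalue $z_0$ cannot split when $\lambda$ varies. Its continuation $z_0(\lambda)$ is therefore the normalized trace of $P$ on a spectral subspace, and it is smooth in $\lambda$.

For $(z,\lambda)$ near $(z_0,0)$, the eigenvalues of $h_z+\lambda e\,w$ near $0$ are monotone in $\lambda$, with slope bounded away from zero. This is because $w$ is definite on $\ker h_{z_0}$. The rest of the spectrum stays away from $0$. Hence, if $h_z$ has a small eigenvalue $\beta$, then $h_z+\lambda e\,w$ is degenerate for some $\lambda=O(|\beta|)$. This means $z=z_0(\lambda)$, and so $|z-z_0|=O(|\beta|)$.
\end{proof}

\begin{proposition}\label{fast}
If $g$ has a contractible tame closed geodesic $\sigma$, then $\Per(g,V)$ is infinite for every potential $V$.
\end{proposition}

The solutions will run $k$ times around $\sigma$ in unit time. Put $\ve=1/k$. In the time $\tau=kt$ they are the critical points of
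\[
\mathcal S(u)=\int_0^k\Big(\tfrac12g(u',u')-\ve^2V(\ve\tau,u)\Big)\,d\tau
\]
on $k$-periodic loops. We first construct approximate solutions by averaging to high order, as in \cite{Kr}. For a map $U(t,\varphi)$ from $\T^2$ to $M$ put
\[
D=\partial_\varphi+\ve\partial_t,\qquad \Phi(U)=\nabla_D DU+\ve^2\nabla V(t,U).
\]

\begin{lemma}\label{formal}
For every $j\ge2$ there are maps $U\colon\T^2\to M$, depending smoothly on $\ve$ near $0$, such that $U=\sigma(\varphi)+O(\ve^2)$ and $\Phi(U)=O(\ve^j)$, with all derivatives in $(t,\varphi)$.
\end{lemma}

\begin{proof}
For $j=2$ take $U=\sigma(\varphi)$. Suppose that $\Phi(U)=\ve^j\rho+O(\ve^{j+1})$, where $\rho(t,\cdot)$ is a field along $\sigma$. Put $m(t)=\int_0^1g(\rho,\sigma')\,d\varphi$.

The Jacobi operator $\mathcal L$ on periodic fields along $\sigma$ is $g$-symmetric, and its kernel is $\R\sigma'$. So if $m\equiv0$ we can solve $\mathcal L\xi=-\rho$, smoothly in $t$. Displacing $U$ by $\ve^j\xi$ then gives $\Phi=O(\ve^{j+1})$.

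For $j=2$ we have $\rho=\nabla V(t,\sigma)$, so $m\equiv0$. The displaced map $\exp_\sigma(\ve^2\xi)$ has $j=3$ and $\rho=2\nabla_\varphi\partial_t\xi$, so again $m\equiv0$.

For $j\ge4$ we first arrange that $m\equiv0$. Integration by parts shows that $\int_{\T^2}g(\Phi(U),\partial_\varphi U)=0$ for every $U$. Thus $m$ has mean zero, and there is a periodic function $a(t)$ with $e\,a''=-m$. Let $\tilde U(t,\varphi)=U(t,\varphi+\ve^{j-2}a(t))$, which is still $\sigma(\varphi)+O(\ve^2)$. Evaluating the right hand side at the shifted point, we have
\[
\Phi(\tilde U)=\Phi(U)+\ve^ja''\partial_\varphi U+2\ve^{j-1}a'\,\nabla_\varphi DU+\ve^{2j-2}a'^2\,\nabla_\varphi\partial_\varphi U .
\]
Since $\nabla_\varphi DU=O(\ve^2)$, the field $\rho$ is replaced by $\rho+a''\sigma'$. For this field $m\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fast}]
By Dirichlet's theorem there are infinitely many $k$ such that $z_0^{k-1}$ is close to $1$ for all $z_0\in\Sigma$. Since $1\notin\Sigma$, for these $k$ the numbers $|z_0^k-1|$ are bounded below. Hence the $k$-th roots of unity are at distance at least $1/(Ck)$ from $\Sigma$. We consider only large $k$ of this kind. Constants are independent of $k$.

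The complex $k$-periodic normal fields along $\sigma$ split orthogonally according to the roots of $z^k=1$. By tameness, the index form $h^\perp$ on $k$-periodic normal fields satisfies
\begin{equation}\label{normal}
\|(h^\perp)^{-1}\|\le Ck .
\end{equation}

Take $U$ from Lemma \ref{formal} with $j=8$. For $\theta\in\T$ put
\[
u_\theta(\tau)=U(\ve\tau,\tau+\theta),\qquad Y=\partial_\theta u_\theta,\qquad \mathcal S_\theta(\xi)=\mathcal S(\exp_{u_\theta}\xi).
\]
Here $\xi$ is a $k$-periodic $H^1$ field along $u_\theta$. We have $\|d\mathcal S_\theta(0)\|=O(k^{-7})$. The inequality $\|\xi\|_\infty\le C\|\xi\|_{H^1}$ is uniform in $k$, and the Lagrangian is quadratic in the velocity. So the third derivative of $\mathcal S_\theta$ is bounded, uniformly in $k$, on a ball of fixed radius.

Let $h$ be the second derivative of $\mathcal S_\theta$ at $0$. Write $\xi=fY+\eta$ with $g(\eta,Y)=0$, and let $\mathcal H_\theta$ be the hyperplane $\int_0^k f=0$. On it
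\[
|\xi|_*^2=\|f'\|_{L^2}^2+\|\eta\|^2_{H^1}\quad\text{satisfies}\quad C^{-1}|\xi|_*\le\|\xi\|_{H^1}\le Ck|\xi|_* .
\]
Differentiating $\Phi(U)=O(\ve^8)$ in $\varphi$ shows that $Y$ solves the Jacobi equation along $u_\theta$ up to $O(\ve^8)$. Integration by parts then gives, for $fY$ and $\tilde\xi=\tilde fY+\tilde\eta$ in $\mathcal H_\theta$,
\[
h(fY,\tilde\xi)=\int_0^k\big(g(Y,Y)f'\tilde f'-2f'g(\nabla_\tau Y,\tilde\eta)\big)\,d\tau+O(\ve^6)\|f'\|_{L^2}|\tilde\xi|_* .
\]
Moreover $g(Y,Y)=e+O(\ve^2)$ and $\nabla_\tau Y=O(\ve^2)$. Identify $Y^\perp$ with $(\sigma')^\perp$ by parallel transport and orthogonal projection. Since $U=\sigma+O(\ve^2)$, we obtain on $\mathcal H_\theta$
\[
h(\xi)=e\,\|f'\|_{L^2}^2+h^\perp(\eta)+O(\ve^2)|\xi|_*^2 .
\]
By \eqref{normal}, the restriction of $h$ to $\mathcal H_\theta$ is invertible. Its inverse has norm $O(k)$ for $|\cdot|_*$, and hence $O(k^3)$ for the $H^1$ norm.

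As $(k^3)^2k^{-7}\to0$, the contraction principle gives a critical point $\xi_\theta$ of $\mathcal S_\theta|_{\mathcal H_\theta}$ with $\|\xi_\theta\|_{H^1}=O(k^{-4})$. It is locally unique, and so it depends smoothly on $\theta\in\T$. Choose $\theta$ maximizing $\mathcal S_\theta(\xi_\theta)$. Then $(\theta,\xi_\theta)$ is a critical point of $\mathcal S_\theta(\xi)$ on the total space of the bundle $\mathcal H$.

The map $(\theta,\xi)\mapsto\exp_{u_\theta}\xi$ is a submersion onto the loop space at this point. Indeed, its derivative in the direction of $\theta$, read in the chart $\exp_{u_\theta}$, is $Y+O(\|\xi_\theta\|_\infty)$ pointwise, and this field is not in $\mathcal H_\theta$. Therefore $\exp_{u_\theta}\xi_\theta$ is a critical point of $\mathcal S$. It is homotopic to the $k$-th iterate of $\sigma$, so it is contractible. Its $\bar g$-length tends to infinity with $k$.
\end{proof}

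\section{Proof of Theorems \ref{main} and \ref{generic}}\label{sec:proof}

Let $\G_0$ be the interior of the set of metrics without contractible non-null closed geodesics. Let $\G_1$ be the interior of the set of metrics with a contractible tame closed geodesic. Put $\G=\G_0\cup\G_1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tame}, an open set of metrics either lies in $\G_0$ or meets $\G_1$. So $\G$ is dense. If $g_s\in\G_1$, then $\Per(g_s,V)$ is infinite by Proposition \ref{fast}. The set of $s$ with $g_s\in\G_0$ is a countable union of compact intervals, and Proposition \ref{none} applies to each of them.
\end{proof}

For Theorem \ref{generic} we need to perturb the potential. Let $\gamma$ be a p-geodesic of integer period $T$. Two different solutions of \eqref{eq} meet only at isolated times. So there is a time at which the distinct solutions among the $\gamma(\cdot+j)$, $j\in\Z$, occupy distinct points. Multiply $\dist(x,\gamma(t))^2$ by a bump function supported near this time and near $\gamma$. We get a potential $W\ge0$ that vanishes along $\gamma$ and whose Hessian is positive definite along an arc of $\gamma$.

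The curve $\gamma$ is a p-geodesic of each $(g,V+\lambda W)$, with Hessian
\begin{equation}\label{W}
h_\gamma(\xi)-\lambda\int_0^T\mathrm{Hess}\,W(\xi,\xi)\,dt .
\end{equation}
The integral is positive on nonzero Jacobi fields. Hence $\gamma$ is a nondegenerate $T$-periodic solution for small $\lambda\ne0$.

\begin{proof}[Proof of Theorem \ref{generic}]
Nondegenerate solutions persist, so their number in $\Per(g,V)$ is lower semicontinuous. Suppose that it is less than $b$ on a nonempty open set. Let $\mathcal O$ be the open subset where it is largest. For a system in $\mathcal O$ all elements of $\Per(g,V)$ are nondegenerate, since otherwise \eqref{W} would increase their number. Now apply Theorem \ref{main} to a short increasing family with $g_s\in\G$ and $(g_s,V)\in\mathcal O$. We get a contradiction, and the first assertion follows.

The second assertion uses the growth of the index under iteration, as in \cite{SZ,GG}. Count the solutions $\gamma\colon\R\to M$ that are contractible and nondegenerate as $T$-periodic loops for some integer $T$. This number is also lower semicontinuous. It suffices to show that it is unbounded on every nonempty open set.

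If it is not, the previous argument gives a nonempty open set $\mathcal O$ on which the only contractible periodic solutions are finitely many curves $\gamma_1,\dots,\gamma_m$. They depend continuously on the system and have a common period $T_0$, over which they are contractible. By Proposition \ref{fast} and the density of $\G$, we may shrink $\mathcal O$ so that all its metrics lie in $\G_0$.

Fix $\gamma=\gamma_i$. Define Bott's function $\Lambda(z)$ like $\mu$, but on the complex fields with $\xi(t+T_0)=z\xi(t)$, where $|z|=1$; compare \cite{Bo,JP}. It is defined when $z$ is not an eigenvalue of the monodromy, and there it is locally constant in $z$ and in the system. It has at most $2n$ jumps, each of size at most $2n$. So its mean $\bar\mu$ over the circle depends continuously on the system. If $\gamma$ is nondegenerate for the period $jT_0$, Fourier decomposition gives its index for that period:
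\begin{equation}\label{bott}
\mu_j(\gamma)=\sum_{z^j=1}\Lambda(z),\qquad |\mu_j(\gamma)-j\bar\mu|\le4n^2 .
\end{equation}

Suppose that the monodromy has an eigenvalue $z_0$ of modulus one. All crossing forms of the perturbation \eqref{W} are negative definite, also on the twisted fields. Hence, for small $\lambda>0$, we have $\Lambda_\lambda\ge\Lambda_{-\lambda}$ wherever both are defined, with strict inequality near $z_0$. So one of the two perturbations has $\bar\mu\neq0$.

Treat $\gamma_1,\dots,\gamma_m$ in turn and shrink $\mathcal O$ each time. We may then assume that each $\gamma_i$ either is hyperbolic throughout $\mathcal O$, or has $|\bar\mu|$ bounded away from zero. In the hyperbolic case $\Lambda$ is a constant integer. Fix a large $j$, and use \eqref{W} again to make all the $\gamma_i$ nondegenerate for the period $T=jT_0$ on a smaller $\mathcal O$. By \eqref{bott}, each $\mu_j(\gamma_i)$ is either zero or larger than $n$ in absolute value.

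The $T$-periodic p-geodesics of $V$ correspond to the $1$-periodic ones of $T^2V(Tt,x)$. Applied to this potential, Proposition \ref{none} gives a system in $\mathcal O$ with contractible $T$-periodic solutions of indices $-\nu$ and $n-\nu$. One of these two numbers is nonzero, and both are at most $n$ in absolute value. This is a contradiction.
\end{proof}

\section{Time reversal and the Lorentzian case}\label{sec:lorentz}

We now prove Theorem \ref{lorentz}. Let $\nu=1$, and let $Y$ be a vector field that is timelike for $g_{s_1}$. It is timelike for all $g_s$, and we use it to define the future. Put $L=2\|V\|+2$.

For $x\in X$ let $v_i$ be the initial vector of the short $g_{s_0}$-geodesic from $x_i$ to $x_{i+1}$. If $v_i$ is timelike for $g_{s_0}$, put $\ell_i(x)=\pm|g_{s_0}(v_i,v_i)|^{1/2}$, with the plus sign when $v_i$ points to the future. Otherwise put $\ell_i(x)=0$. This defines a continuous map $\ell\colon X\to\R^N$. Let $\Delta\subset\R^N$ be the diagonal line, and put
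\[
Z=\ell^{-1}(\Delta),\qquad X^-=\{\ell\ne0\}.
\]
The open set $X^-$ contains $X\setminus Z$. Since $E_s\ge E_{s_0}$, it also contains $\{E_s<0\}$ for every $s$.

Pull back by $\ell$ the Thom classes of $\Delta$ and of its two open rays. We obtain classes
\[
u\in H^{N-1}(X,X\setminus Z),\qquad u^\pm\in H^{N-1}(X^-,X\setminus Z),\qquad u|_{X^-}=u^++u^- .
\]
The reversal $(\varrho x)_i=x_{-i}$ preserves $E_s$ and $\ev$, although not $S_s$. Since $\ell_i(\varrho x)=-\ell_{-i-1}(x)$, it preserves $Z$ and $X^-$, and
\begin{equation}\label{swap}
\varrho^*u^+=u^- .
\end{equation}

Next we thicken the constant loops in the time direction. Let $\phi$ be the flow of $Y$, and put
\[
\mathbb D=\Big\{r\in\R^{\Z/N}:\ r_0=0,\ N\sum(r_{i+1}-r_i)^2\le a\Big\},\qquad \Psi(p,r)=\big(\phi_{r_i}(p)\big)_i .
\]
There is $\kappa>0$, independent of $a$, such that for large $N$ and all $s\in I$
\[
E_s(\Psi(p,r))\le-\kappa N\sum(r_{i+1}-r_i)^2\quad\text{on }M\times\mathbb D .
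\]
Fix $a$ with $\kappa a>(b+1)L$. The function $q\circ\Psi$ is bounded independently of $N$. So for all large $R$, $\Psi$ maps $M\times\mathbb D$ into $X$.

The number $\ell_i\circ\Psi$ has the sign of $r_{i+1}-r_i$. Hence on $M\times\partial\mathbb D$ the vector $\ell\circ\Psi$ has positive scalar product with $(r_{i+1}-r_i)_i$, which is orthogonal to $\Delta$. The segment between these two vectors therefore avoids $\Delta$. It follows that $\Psi(M\times\partial\mathbb D)\subset X\setminus Z$ and that $\Psi^*u$ is the Thom class of $M\times\mathbb D$. As $\ev\circ\Psi$ is the projection,
\begin{equation}\label{thom}
\ev_*\big(u\cap\Psi_*(\alpha\times[\mathbb D])\big)=\alpha\qquad\text{for all }\alpha\in H_*(M).
\end{equation}

For $1\le j\le b+2$ consider the pairs
\[
\mathfrak E_j(s)=\big(\{E_s<jL\},\{E_s<(j-b-2)L\}\big)\subset(X,X^-).
\]
They grow with $j$ and shrink as $s$ grows. All of them contain the image of $(M\times\mathbb D,M\times\partial\mathbb D)$. Let $\mathcal K_j(s)\subset H_*(M)$ be the kernel of the map
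\[
\iota\colon H_*(M)\to H_{*+N-1}(\mathfrak E_j(s)),\qquad \iota(\alpha)=\Psi_*(\alpha\times[\mathbb D]).
\]
The next lemma says that a class which is lost reappears one degree higher.

\begin{lemma}\label{double}
Let $s'\le s''$ and suppose that $\mathcal K_j(s'')=\mathcal K_{j+1}(s')$. Let $e_k$ be the dimension of this space in degree $k$. Then the map
\[
H_{k+N-1}(\mathfrak E_j(s''))\to H_{k+N-1}(\mathfrak E_{j+1}(s'))
\]
has rank at least $b_k-e_k+e_{k-1}$.
\end{lemma}

\begin{proof}
Define
\[
\Xi\colon H_{*+N}(X,X^-)\to H_*(M),\qquad \Xi(\zeta)=\ev_*(u^+\cap\partial\zeta),
\]
where $\partial$ is the boundary map of the triple $(X,X^-,X\setminus Z)$. By composition, $\Xi$ is defined on the homology of each pair $\mathfrak E_j(s)$.

The image of the map in the statement contains $\iota(H_k(M))$, which has dimension $b_k-e_k$. On this subspace $\Xi$ vanishes, because $\Psi(M\times\partial\mathbb D)$ misses $Z$. So it suffices to show that every $\alpha\in\mathcal K_j(s'')$ is $\Xi(\zeta)$ for some relative cycle $\zeta$ of $\mathfrak E_j(s'')$.

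Let $z$ be a relative cycle representing $\alpha\times[\mathbb D]$. Then $\Psi z=\partial\Gamma+\beta$, where $\Gamma$ is a chain in the first set of the pair $\mathfrak E_j(s'')$ and $\beta$ is a chain in the second. Thus $\beta$ is a relative cycle of $(X^-,X\setminus Z)$, homologous to $\Psi z$ in $(X,X\setminus Z)$. By \eqref{thom}, $\ev_*(u\cap\beta)=\alpha$.

We have $\varrho\Psi=\Psi\varrho'$, where $\varrho'$ is induced by the linear involution $r_i\mapsto r_{-i}$ of $\mathbb D$. It acts trivially on homology with $\Z_2$ coefficients. Hence $z+\varrho'z=\partial y+z'$, with $z'$ supported in $M\times\partial\mathbb D$. Put
\[
\zeta=\Gamma+\varrho\Gamma+\Psi y,\qquad\text{so that}\qquad \partial\zeta=\beta+\varrho\beta+\Psi z' .
\]
Since $E_{s''}$ is invariant under $\varrho$, this is a relative cycle of $\mathfrak E_j(s'')$. By \eqref{swap},
\[
\Xi(\zeta)=\ev_*(u^+\cap\beta)+\ev_*(u^-\cap\beta)=\ev_*(u\cap\beta)=\alpha .\qedhere
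\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
Each of the $b+2$ spaces $\mathcal K_j(s)$ is monotone in $s$ and has dimension at most $b$. So, apart from finitely many points, $I$ is the union of at most $(b+1)^2$ open intervals on which all of them are constant. On each interval the chain $\mathcal K_1\subset\dots\subset\mathcal K_{b+2}$ has two equal consecutive terms, say $\mathcal K_j=\mathcal K_{j+1}$.

For a compact subinterval $J=[s',s'']$ put
\[
\mathfrak A=\mathfrak E_j(s''),\quad \mathfrak B=\mathfrak E_{j+1}(s'),\quad A=jL+\|V\|,\quad B=A-(b+2)L .
\]
Then \eqref{pairs} follows from \eqref{basic}. By Lemma \ref{double}, Proposition \ref{count} applies in degree $k+N-1$ with $m=b_k-e_k+e_{k-1}$, whenever this number is positive. For $0\le k\le n+1$ these numbers add up to $b$. By Lemma \ref{index}, the corresponding p-geodesics have spectral index $k-1$ if they are nondegenerate. Their action lies in $[B,A]$, and so it is at most $(b+2)L$ in absolute value.

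Exhaust the open intervals by such subintervals $J$. The set of $s$ for which the theorem fails then has outer measure at most $(b+1)^2\,b\,(b+2)L/R$. Since $R$ is arbitrarily large, it has measure zero.
\end{proof}

\begin{thebibliography}{BMP}

\bibitem[AM]{AM} A. Abbondandolo, P. Majer, \emph{A Morse complex for Lorentzian geodesics}, Asian J. Math. 12 (2008).

\bibitem[AS]{AS} A. Abbondandolo, M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006).

\bibitem[ABZ]{ABZ} S. Allout, A. Belkacem, A. Zeghib, \emph{On closed geodesics in Lorentz manifolds}, arXiv:2307.16810.

\bibitem[AC]{AC} S. Allout, S. Chaib, \emph{Closed geodesics on compact semi-Riemannian manifolds}, arXiv:2610.23552.

\bibitem[Be]{Be} V. Benci, \emph{Periodic solutions of Lagrangian systems on a compact manifold}, J. Differential Equations 63 (1986).

\bibitem[BFM]{BFM} V. Benci, D. Fortunato, A. Masiello, \emph{On the geodesic connectedness of Lorentzian manifolds}, Math. Z. 217 (1994).

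\bibitem[BP]{BP} P. Benevieri, P. Piccione, \emph{On a formula for the spectral flow and its applications}, arXiv:0801.4102.

\bibitem[BJP]{BJP} L. Biliotti, M. A. Javaloyes, P. Piccione, \emph{On the semi-Riemannian bumpy metric theorem}, arXiv:0907.4022.

\bibitem[BMP]{BMP} L. Biliotti, F. Mercuri, P. Piccione, \emph{On a Gromoll--Meyer type theorem in globally hyperbolic stationary spacetimes}, arXiv:math/0701654.

\bibitem[Bo]{Bo} R. Bott, \emph{On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. 9 (1956).

\bibitem[Ci]{Ci} K. Cieliebak, \emph{Pseudo-holomorphic curves and periodic orbits on cotangent bundles}, J. Math. Pures Appl. 73 (1994).

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983).

\bibitem[GG]{GG} V. Ginzburg, B. G\"urel, \emph{On the generic existence of periodic orbits in Hamiltonian dynamics}, J. Mod. Dyn. 3 (2009).

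\bibitem[Go]{Go} C. Gol\'e, \emph{Periodic orbits for Hamiltonian systems in cotangent bundles}, Trans. Amer. Math. Soc. 343 (1994).

\bibitem[He]{He} D. Hein, \emph{The Conley conjecture for the cotangent bundle}, arXiv:1006.0372.

\bibitem[HPY]{HPY} X. Hu, A. Portaluri, R. Yang, \emph{Instability of semi-Riemannian closed geodesics}, arXiv:1706.07619.

\bibitem[JP]{JP} M. A. Javaloyes, P. Piccione, \emph{Spectral flow and iteration of closed semi-Riemannian geodesics}, arXiv:0711.0635.

\bibitem[Jo]{Jo} F. Josellis, \emph{Lyusternik--Schnirelman theory for flows and periodic orbits for Hamiltonian systems on $\T^n\times\R^n$}, Proc. London Math. Soc. 68 (1994).

\bibitem[Kr]{Kr} M. Kruskal, \emph{Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. 3 (1962).

\bibitem[Lo]{Lo} Y. Long, \emph{Multiple periodic points of the Poincar\'e map of Lagrangian systems on tori}, Math. Z. 233 (2000).

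\bibitem[Ma]{Ma} M. Mazzucchelli, \emph{The Lagrangian Conley conjecture}, Comment. Math. Helv. 86 (2011).

\bibitem[MPP]{MPP} M. Musso, J. Pejsachowicz, A. Portaluri, \emph{A Morse index theorem for perturbed geodesics on semi-Riemannian manifolds}, arXiv:math/0311147.

\bibitem[SZ]{SZ} D. Salamon, E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).

\bibitem[St]{St} M. Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. 20 (1990).

\bibitem[W]{W} J. Weber, \emph{Perturbed closed geodesics are periodic orbits: index and transversality}, Math. Z. 241 (2002).

\end{thebibliography}

\end{document}
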